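\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Rk}{\operatorname{Rk}}

\begin{document}

\title[Kahan discretization and modified Poisson structures]{Kahan discretizations of skew-symmetric Lotka-Volterra systems and modified Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Evripidou, Kassotakis and Vanhaecke, the Kahan map of the Lotka-Volterra system of a connected skew-symmetric graph preserves the quadratic Poisson structure of the system only for clonings of transitive tournaments. We let the Poisson structure depend analytically on the step size and determine all graphs for which the Kahan map is then a Poisson map. Up to scaling, the connected ones are the clonings of the locally transitive tournaments, of the directed path with three vertices and of the directed circuit with four vertices. For these graphs we construct a rational invariant Poisson structure and prove that the Kahan map is Liouville integrable. This includes the Bogoyavlenskij-Itoh systems in every odd dimension. For all other connected graphs, the Kahan map does not even commute with an analytic deformation of the Lotka-Volterra vector field.
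\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $A=(a_{i,j})$ be a skew-symmetric $n\times n$ matrix over $\bbF=\mathbb R$ or $\bbC$. It defines on $\bbF^n$ the Lotka-Volterra system
\begin{equation}\label{eq:LV}
  \dot x_i=x_i\la_i\;,\qquad \la_i:=\sum_{j=1}^na_{i,j}x_j\;,\qquad i=1,\dots,n\;,
\end{equation}
whose vector field we call $f$. This vector field is Hamiltonian for $H:=x_1+\dots+x_n$ and the Poisson structure $\pi$ with brackets $\pb{x_i,x_j}=a_{i,j}x_ix_j$. We encode $A$ by a skew-symmetric graph $\Gamma$, in which $i$ and $j$ are adjacent when $a_{i,j}\neq0$, and we write $i\to j$ when $a_{i,j}=1$. The graph of $\gamma A$ is denoted by $\gamma\Gamma$. Two vertices are \emph{clones} when their rows in $A$ coincide, and a \emph{cloning} of $\Gamma$ is obtained by replacing every vertex by one or more clones \cite{EKV20}.

Kahan's method \cite{Kahan} turns \eqref{eq:LV} into the birational map $\Phi_\e:x\mapsto\tilde x$, defined by
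\begin{equation}\label{eq:kahan}
  \tilde x_i-x_i=\e\,(\tilde x_i\la_i+x_i\tilde\la_i)\;,\qquad\tilde\la_i:=\la_i(\tilde x)\;,\qquad i=1,\dots,n\;.
\end{equation}
The graph $\Gamma$ has the \emph{Kahan-Poisson property} when $\Phi_\e$ preserves $\pi$. The transitive tournament $\Gamma_n$, with $i\to j$ for all $i<j$, has this property \cite{KKQTV}. The main theorem of \cite{EKV21} states that the connected graphs which have it are exactly the clonings of the graphs $\gamma\Gamma_n$.

The structures which Kahan maps preserve are, however, usually perturbations of those of the continuous system \cite{CMOQ,HP,PPS}. We therefore ask when $\Phi_\e$ preserves \emph{some} Poisson structure which tends to $\pi$ as $\e\to0$. By a \emph{modification} of $\pi$ (respectively of $f$) we mean a family of Poisson structures $\pi_\e$ (respectively of vector fields $f_\e$), analytic in $(x,\e)$ near $(0,0)$, with $\pi_0=\pi$ (respectively $f_0=f$). No other condition is put on its form.

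To state the answer, let $P_3$ be the path $1\to2\to3$ and let $C_n$ be the circuit $1\to2\to\dots\to n\to1$. A tournament, with all arcs of value $1$, is \emph{locally transitive} when the out-neighbors and the in-neighbors of every vertex each induce a transitive tournament.

\begin{thm}\label{thm:main}
For a connected skew-symmetric graph $\Gamma$, the following are equivalent:
\begin{enumerate}
  \item[(i)] $\Phi_\e$ is a Poisson map for some modification $\pi_\e$ of $\pi$;
  \item[(ii)] $\Phi_\e$ preserves some modification $f_\e$ of $f$;
  \item[(iii)] $\Gamma$ is isomorphic to a cloning of $\gamma\Gamma'$, where $\gamma\in\bbF^*$ and $\Gamma'$ is a locally transitive tournament, $P_3$ or $C_4$.
\end{enumerate}
\end{thm}

For an arbitrary graph, the same proof shows that (i) and (ii) hold exactly when every connected component satisfies (iii). There are at least $2^{n-1}/n$ non-isomorphic locally transitive tournaments with $n$ vertices \cite{Brouwer}, and only one of them has the Kahan-Poisson property. The analytic condition (i) turns out to force a rational structure and integrability:

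\begin{thm}\label{thm:integ}
If $\Gamma$ satisfies {\rm(iii)}, then $\pi_\e$ can be chosen of the form
\begin{equation}\label{eq:diag}
  \pb{x_i,x_j}_\e=c_{i,j}(\e x)\,x_ix_j\;,
\end{equation}
with $c_{i,j}$ rational, regular at $0$ and $c_{i,j}(0)=a_{i,j}$, in such a way that $\Phi_\e$ is Liouville integrable: it has $n-\frac12\Rk\pi_\e$ independent rational invariants in involution.
\end{thm}

The locally transitive tournaments include the graphs of the Bogoyavlenskij-Itoh systems \cite{Bog,Itoh}, which are the dressing chains of \cite{VS} with zero parameters, and those of their reductions $\mathrm{LV}(n,k)$ \cite{DEKV}. The Kahan map was known to be integrable for $k=0$ \cite{KKQTV}. Integrable discretizations for $k>0$ are discussed in \cite{EKV19}, where it is pointed out that the Kahan map is not among them. Invariants of the Kahan maps of $C_3$, $C_4$ and the dressing chain of period three are given in \cite{PPS}. To our knowledge, the integrability of the Kahan map of the Bogoyavlenskij-Itoh system is new in all dimensions $\geqslant5$. See \cite{KMMQ} for invariant measures and invariants of other Lotka-Volterra Kahan maps, \cite{MP} for Kahan maps which preserve their own vector field, and \cite{KMQ,VG} for further integrable families in continuous time.

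We prove (iii)$\Rightarrow$(i)$\Rightarrow$(ii) in Section \ref{sec:property}. The key observation there is that the Kahan map of the Bogoyavlenskij-Itoh system covers the discrete-time Volterra lattice of \cite{HT}. In Section \ref{sec:confinement} we prove that (ii) forces certain singularities of $\Phi_\e$ to be confined, and in Section \ref{sec:class} we deduce (iii). Singularity confinement was introduced in \cite{GRP} as a test for integrability, and it has been applied to planar Kahan maps in \cite{SST,Zander}. Here it is derived from the existence of a germ of a symmetry, in any dimension. The proof of Theorem \ref{thm:integ} is completed in Section \ref{sec:integ}.

\section{The modified Kahan-Poisson property}\label{sec:property}
In this section we construct an invariant modification of $\pi$ for each graph in Theorem \ref{thm:main}(iii).

\subsection{The Kahan map}
Equations \eqref{eq:kahan} can be written as
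\begin{equation}\label{eq:t}
  t_i:=\frac{1-\e\la_i}{x_i}=\frac{1+\e\tilde\la_i}{\tilde x_i}\;.
\end{equation}
We will use the following direct consequences of \eqref{eq:kahan}. The sum of the equations is $\tilde H=H$. Each coordinate subspace is invariant, and $\Phi_\e$ restricts on it to the Kahan map of the corresponding induced subgraph. Finally,
\begin{equation}\label{eq:scaling}
  \Phi_{\e/s}(sx)=s\,\Phi_\e(x)\;,\qquad d\Phi_\e(x)=(1-\e f'(x))^{-1}(1+\e f'(\tilde x))\;.
\end{equation}
The Kahan map of $\gamma\Gamma$ is $\Phi_{\gamma\e}$, so the conditions of Theorem \ref{thm:main} are unaffected by rescaling $A$. In particular, we may reverse all arcs.

\begin{defn}
We say that $\Gamma$ has the \emph{modified Kahan-Poisson property} if it satisfies (i). A modification of $\pi$ is \emph{diagonal} if it is as in \eqref{eq:diag}, with $c_{i,j}$ rational and regular at $0$.
\end{defn}

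If $\Phi_\e$ preserves $\pi_\e$, then it preserves $f_\e:=\pb{\cdot\,,H}_\e$, because it preserves $H$. This proves (i)$\Rightarrow$(ii).

\subsection{Reduction and cloning}
\begin{lemma}\label{lma:cloning}
If $\Gamma$ has an invariant diagonal modification, then so have the graphs $\gamma\Gamma$, the induced subgraphs of $\Gamma$ and the clonings of $\Gamma$.
\end{lemma}
\begin{proof}
For $\gamma\Gamma$, take $\gamma\pi_{\gamma\e}$. Coordinate subspaces are Poisson submanifolds for \eqref{eq:diag}, which settles induced subgraphs. For a cloning, with variables $x_{i,k}$, use as coordinates the sums $X_i:=\sum_kx_{i,k}$ and the ratios $x_{i,k}/x_{i,1}$. The Kahan map acts on the sums as the Kahan map of $\Gamma$ and fixes the ratios \cite[Prop.~2.3 and its proof]{EKV21}. Hence it preserves the product of $\pi_\e$ with the zero bracket on the ratios. This product is given by $\pb{x_{i,k},x_{j,l}}_\e=c_{i,j}(\e X)x_{i,k}x_{j,l}$.
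\end{proof}

\subsection{The Bogoyavlenskij-Itoh systems}
For odd $N$, let $B_N$ be the tournament on $\mathbb Z/N\mathbb Z$ with $a_{i,i+s}=(-1)^{s+1}$ for $0<s<N$. After renumbering, it is the graph of the $N$-dimensional Bogoyavlenskij-Itoh system. The variables of the dressing chain are
\[
  \mu_i:=x_i-x_{i+1}+\dots+x_{i+N-1}\;,\qquad\text{so that}\qquad\mu_i=x_i-\la_i\;,\quad\mu_{i+1}=x_i+\la_i\;.
\]
Since $N$ is odd, the equations
\begin{equation}\label{eq:theta}
  \theta_{i-1}\theta_i=\frac1{1-\e^2\mu_i^2}
\end{equation}
have a unique analytic solution equal to $1$ at $\e=0$, namely $\theta_i=\prod_{s=0}^{N-1}(1-\e^2\mu_{i-s}^2)^{(-1)^{s+1}/2}$. We set $y_i:=\theta_ix_i$ and define $\pi_\e$ by
\begin{equation}\label{eq:bracket}
  \pb{y_i,y_j}_\e:=a_{i,j}y_iy_j\;.
\end{equation}
The matrix $G:=(\partial\log y_i/\partial\log x_j)$ is a rational function of $\e x$, equal to the identity at $0$. So $\pi_\e$ is a diagonal modification, with $(c_{i,j})=G^{-1}A\,(G^{-1})^T$.

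\begin{prop}\label{prp:BI}
For every odd $N\geqslant3$, the Kahan map of $B_N$ preserves \eqref{eq:bracket}.
\end{prop}
\begin{proof}
Let $u_i:=1/(y_{i-1}y_i)=(1-\e^2\mu_i^2)/(x_{i-1}x_i)$. Since
\begin{equation}\label{eq:adjacent}
  a_{i-1,j}+a_{i,j}=\delta_{j,i}-\delta_{j,i-1}\;,
\end{equation}
the bracket takes in the local coordinates $\log u_i$ the Volterra form
\begin{equation}\label{eq:volterra}
  \pb{\log u_i,\log u_j}_\e=\delta_{j,i+1}-\delta_{j,i-1}\;.
\end{equation}
Its matrix is $J:=S^{-1}-S$, where $(S\xi)_i:=\xi_{i-1}$. By \eqref{eq:t},
\[
  t_i+\e=\frac{1+\e\mu_i}{x_i}=\frac{1+\e\tilde\mu_{i+1}}{\tilde x_i}\;,\qquad
  t_i-\e=\frac{1-\e\mu_{i+1}}{x_i}=\frac{1-\e\tilde\mu_i}{\tilde x_i}\;,
\]
and therefore
\begin{equation}\label{eq:miura}
  u_i=(t_{i-1}-\e)(t_i+\e)\;,\qquad\tilde u_i=(t_{i-1}+\e)(t_i-\e)\;.
\end{equation}
These are the two Miura maps which define the discrete-time Volterra lattice. Its Poisson property is known (see \cite[Ch.~4]{Suris}), and we verify it in the form which we need.

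Let $\eta_i:=dt_i/(t_i+\e)$ and let $D$ be the diagonal matrix with entries $(t_i+\e)/(t_i-\e)$. Then $d\log u=(1+SD)\eta$ and $d\log\tilde u=(D+S)\eta$. At $x=0$ we have $D=1$, and $1+S$ is invertible because $N$ is odd. So $L:=(1+SD)^{-1}$ exists, and the Jacobian matrix of $\log u\mapsto\log\tilde u$ is $M:=(D+S)L=S^{-1}-JL$. Using $S^T=S^{-1}$ and $SJ=JS$, we find
\begin{align*}
  MJM^T-J&=J\left(S^{-1}L^T-LS-LJL^T\right)J\\
  &=JL\left((1+SD)S^{-1}-S(1+DS^{-1})-J\right)L^TJ=0\;.\qedhere
\end{align*}
\end{proof}

\subsection{Locally transitive tournaments}
Let $B_N[n_1,\dots,n_N]$ be the tournament obtained from $B_N$ by replacing each vertex $i$ by a copy of $\Gamma_{n_i}$, called the $i$-th \emph{block}. Arcs between different blocks are oriented as in $B_N$. The following description is classical \cite{BC,Brouwer}.

\begin{lemma}\label{lma:blocks}
Every locally transitive tournament is isomorphic to some $B_N[n_1,\dots,n_N]$, with $N$ odd.
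\end{lemma}
\begin{proof}
Call \emph{diamond} a tournament made of a $3$-circuit and a source or a sink. A tournament is locally transitive exactly when it contains no diamond. Switching at a vertex, which means reversing all arcs through it, turns a diamond into a diamond. Switch at all in-neighbors of one vertex. The new tournament has a source and no diamond, hence no $3$-circuit, so it is transitive.

Thus, for a suitable numbering, $a_{v,w}=e_ve_w$ for $v<w$, with $e_v=\pm1$. Take as blocks the maximal runs of equal signs. If their number is even, move the last run to the front and change its sign. This preserves the formula for $a_{v,w}$ and merges two runs. Numbering the runs in reverse order gives the result.
\end{proof}

\begin{prop}\label{prp:tournament}
Let $\Gamma=B_N[n_1,\dots,n_N]$ with $N\geqslant3$. Let $X_i$ be the sum of the variables of the $i$-th block, and put $y_v:=\theta_i(X)x_v$ for $v$ in that block. Then $\pb{y_v,y_w}_\e:=a_{v,w}y_vy_w$ defines an invariant diagonal modification of $\pi$.
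\end{prop}
\begin{proof}
Let $N':=\sum_i(2n_i-1)$. Cut $1,\dots,N'$ into consecutive intervals of lengths $2n_i-1$, and keep in each interval the first, third, \dots, last element. The kept vertices induce $\Gamma$ in $B_{N'}$. We restrict the structure of Proposition \ref{prp:BI} to the corresponding subspace, as in Lemma \ref{lma:cloning}.

For a discarded vertex $v$ we have $x_v=0$, so $\mu_{v+1}=-\mu_v$, and $\theta_{v-1}=\theta_{v+1}$ by \eqref{eq:theta}. Hence $\theta_v$ has a common value $\Theta_i$ on the $i$-th block. For the first element $v$ of the $i$-th interval we have $\mu_v=\mu_i(X)$. So the $\Theta_i$ satisfy the equations \eqref{eq:theta} of $B_N$, which gives $\Theta_i=\theta_i(X)$.
\end{proof}

When $N=1$, the tournament is $\Gamma_n$ and we take $\pi_\e=\pi$ \cite[Prop.~3.8]{KKQTV}.

\subsection{The graphs $C_4$ and $P_3$}\label{par:C4}
For $C_4$ we have $\la_3=-\la_1$ and $\la_4=-\la_2$. By \eqref{eq:t}, the functions
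\[
  I_1:=\frac1{t_1t_3}=\frac{x_1x_3}{1-\e^2\la_1^2}\;,\qquad I_2:=\frac1{t_2t_4}=\frac{x_2x_4}{1-\e^2\la_2^2}
\]
are invariants. The Kahan map of every skew-symmetric Lotka-Volterra system preserves the volume form $\nu:=d\log x_1\wedge\dots\wedge d\log x_n$ \cite[Prop.~2]{PPS}. Hence $\Phi_\e$ preserves the Jacobian Poisson bracket (see \cite[Ch.~8]{LPV}) defined by
\[
  \pb{F,F'}_\e\,\nu:=dF\wedge dF'\wedge d\log I_1\wedge d\log I_2\;.
\]
It has the form \eqref{eq:diag}. At $\e=0$ it satisfies $\pb{x_1,x_2}_0=x_1x_2$ and has $x_1x_3$ and $x_2x_4$ as Casimirs, so it equals $\pi$. Since $P_3$ is an induced subgraph of $C_4$, Lemma \ref{lma:cloning} now yields the inverse implication of Theorem \ref{thm:main}:

\begin{cor}\label{cor:inverse}
Every graph in Theorem \ref{thm:main}{\rm(iii)} has an invariant diagonal modification.\qed
\end{cor}

\section{Confinement of singularities}\label{sec:confinement}
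In this section and the next one, $\Gamma$ satisfies (ii). We work over $\bbC$ and write $\Phi:=\Phi_1$. A function is a \emph{unit} at a point if it is holomorphic and non-zero there.

\begin{lemma}\label{lma:X}
There is a holomorphic vector field $\X$ near $0\in\bbC^n$, preserved by $\Phi$, such that $\X-f$ vanishes to order at least three at $0$.
\end{lemma}
\begin{proof}
By \eqref{eq:scaling}, $\Phi_\e$ preserves $s^{-2}f_{\e/s}(sx)$ for all $s$ with $|s|=1$. Averaging over $s$ keeps the terms of $f_\e$ which have degree $d$ in $\e$ and degree $d+2$ in $x$, for some $d\geqslant0$. The average is therefore of the form $\e^{-2}\X(\e x)$, with $\X$ as stated.
\end{proof}

\subsection{An invariant line}
Fix two adjacent vertices $k$ and $l$, and rescale $A$ so that $a_{k,l}=1$. For $\tau\in\bbC^*$, let $p(\tau)$ be the point with
\[
  x_k=\frac1{2\tau}\;,\qquad x_l=-\frac1{2\tau}\;,\qquad x_j=0\quad(j\neq k,l)\;.
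\]
These points lie on a line $\ell$ through the origin, and the pair $p(\tau),p(\tau+1)$ satisfies \eqref{eq:kahan}. For $j\neq k,l$ we put
\[
  \rho_j:=a_{j,k}-a_{j,l}\;,\qquad\text{so that}\qquad\la_j(p(\tau))=\frac{\rho_j}{2\tau}\;.
\]
For $m\geqslant1$ we consider the rational function
\begin{equation}\label{eq:Psi}
  \Psi_{j,m}:=\frac{x_j\circ\Phi^m}{x_j}=\prod_{s=0}^{m-1}\frac{1+\la_j\circ\Phi^{s+1}}{1-\la_j\circ\Phi^s}\;.
\end{equation}
The two matrices in \eqref{eq:scaling} are invertible near the origin, hence at all but finitely many points of $\ell$. So there is a finite set $E_m\subset\bbC$, outside of which each of the $m$ steps from $p(\tau)$ to $p(\tau+m)$ is a local biholomorphism and all factors in \eqref{eq:Psi} are units at $p(\tau)$. For $R>0$, let
\[
  \Omega_m:=\{\tau\in\bbC\mid|\tau|>R\text{ and }|\tau+m|>R\}\;.
\]
When $\tau\in\Omega_m$, the orbit from $p(\tau)$ to $p(\tau+m)$ starts and ends near the origin, but it may meet singularities of $\Phi$ in between. Note that $\Omega_m\setminus E_m$ is connected.

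\subsection{Test families}
We detect these singularities by perturbing the orbits on $\ell$.

\begin{defn}
Let $j\neq k,l$, with $\rho_j\neq0$. A \emph{test family} for $j$ is a map $x(\tau,\delta)$ with values in $\bbC^n$, meromorphic near $\bbC\times\{0\}$ and holomorphic near $\bbC^*\times\{0\}$, such that
\begin{enumerate}
  \item[$\bullet$] $x(\tau,0)=p(\tau)$;
  \item[$\bullet$] the pair $x(\tau,\delta),x(\tau+1,\delta)$ satisfies \eqref{eq:kahan} with $\e=1$;
  \item[$\bullet$] $1/\Lambda$ is holomorphic near $\bbC\times\{0\}$, where $\Lambda(\tau,\delta):=\la_j(x(\tau,\delta))$.
\end{enumerate}
The family is \emph{confined} if, for some $R$ and all $m\geqslant1$, the meromorphic function
\[
  \psi_m(\tau,\delta):=\prod_{s=0}^{m-1}\frac{1+\Lambda(\tau+s+1,\delta)}{1-\Lambda(\tau+s,\delta)}
\]
is a unit at every point of $\Omega_m\times\{0\}$.
\end{defn}

Near $(\tau,0)$, with $\tau\notin E_m$, we have $\psi_m=\Psi_{j,m}\circ x$. Since $1/\Lambda(\tau,0)=2\tau/\rho_j$, the equation $\Lambda=\pm1$ has a unique holomorphic solution $\tau=\tau_\pm(\delta)$, and $\tau_\pm(0)=\pm\rho_j/2$.

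\begin{lemma}\label{lma:test}
For a confined test family, $\rho_j$ is an integer and $\tau_+(\delta)-\tau_-(\delta)=\rho_j$ for all small $\delta$.
\end{lemma}
\begin{proof}
Near $\bbC\times\{0\}$, the function $\chi:=(1+\Lambda)/(1-\Lambda)$ has a simple zero along $\tau=\tau_-(\delta)$, a simple pole along $\tau=\tau_+(\delta)$, and no other zeros or poles. We have
\[
  \psi_m(\tau,\delta)=\frac{1+\Lambda(\tau+m,\delta)}{1+\Lambda(\tau,\delta)}\prod_{s=0}^{m-1}\chi(\tau+s,\delta)\;.
\]
Take $m=2h$ and $\tau_0=-\rho_j/2-h$, with $h$ a large integer. Then $\tau_0\in\Omega_m$, and the first quotient is a unit at $(\tau_0,0)$. The factor with $s=h$ vanishes along the curve $\tau=\tau_-(\delta)-h$, which passes through that point. Another factor must have a pole along this curve, so $\tau_+(\delta)-s=\tau_-(\delta)-h$ for some integer $s$. Setting $\delta=0$ gives $s-h=\rho_j$.
\end{proof}

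Our first family lies in the plane $V$ of the coordinates $x_k,x_l$. With $q:=(1+\delta)/(1-\delta)$, it is
\begin{equation}\label{eq:edge}
  x_k=\frac{\delta q^\tau}{q^\tau-1}\;,\qquad x_l=-\frac\delta{q^\tau-1}\;.
\end{equation}
Both sides of \eqref{eq:t} for $i=k$ equal $(q^\tau-1+\delta)/(\delta q^\tau)$, and $H=\delta$, so \eqref{eq:kahan} holds. Writing $\alpha:=a_{j,k}$ and $\beta:=a_{j,l}$, we have $\Lambda=\delta(\alpha q^\tau-\beta)/(q^\tau-1)$. Thus \eqref{eq:edge} is a test family for every $j$ with $\rho_j\neq0$.

\begin{lemma}\label{lma:edge}
If $\rho_j\neq0$ and \eqref{eq:edge} is confined for $j$, then $a_{j,k},a_{j,l}\in\{0,1,-1\}$.
\end{lemma}
\begin{proof}
Solving $\Lambda=\pm1$ gives $q^{\tau_\pm}=(1\mp\beta\delta)/(1\mp\alpha\delta)$. By Lemma \ref{lma:test},
\[
  \frac{(1+\alpha\delta)(1-\beta\delta)}{(1-\alpha\delta)(1+\beta\delta)}=\left(\frac{1+\delta}{1-\delta}\right)^{\rho_j}\;,
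\]
with $\rho_j$ an integer. Since $\alpha\neq\beta$, the left hand side vanishes at $-1/\alpha$ if $\alpha\neq0$, and at $1/\beta$ if $\beta\neq0$. The right hand side can only vanish at $\pm1$.
\end{proof}

\subsection{Symmetry implies confinement}
The idea of the next proof is that the flow of $\X$ moves a singular orbit to a regular one. Its first step, which continues $\X$ along an excursion away from the fixed point, is modeled on the theory of parabolic germs in one variable \cite{Voronin}.

\begin{prop}\label{prp:confined}
There is an $R$ such that $\Psi_{j,m}$ is a unit at $p(\tau)$, for all $j\neq k,l$, all $m\geqslant1$ and all $\tau\in\Omega_m$. In particular, every test family is confined.
\end{prop}
\begin{proof}
\underline{Step 1:} $\Phi^m$ preserves $\X$ along $\ell$.

Choose $R$ such that, for $|\tau|>R$, the vector field $\X$ is holomorphic near $p(\tau)$ and is preserved there by the local biholomorphism $\Phi$. For $\tau\in\Omega_m\setminus E_m$, both sides of
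\begin{equation}\label{eq:commute}
  d\Phi^m(x)\,\X(x)=\X(\Phi^m(x))
\end{equation}
are holomorphic near $p(\tau)$. They agree there when $|\operatorname{Im}\tau|>R$, because the whole orbit then stays near the origin. Since $\Omega_m\setminus E_m$ is connected, \eqref{eq:commute} holds near $p(\tau)$ for all $\tau\in\Omega_m\setminus E_m$. This remains true when $R$ is increased, which we will do finitely many times.

\underline{Step 2:} $\X$ is tangent to $\ell$.

For $j\neq k,l$, let $\sigma_j$ be the restriction of the function $\X[x_j]$ to $V$. By \eqref{eq:commute}, $\X[x_j\Psi_{j,m}]=\X[x_j]\circ\Phi^m$. On $V$ this gives
\begin{equation}\label{eq:sigma}
  \Psi_{j,m}\,\sigma_j=\sigma_j\circ\Phi^m\qquad\text{near }p(\tau)\;,\quad\tau\in\Omega_m\setminus E_m\;.
\end{equation}
Suppose that $\sigma_j$ does not vanish identically on $\ell$. As $f[x_j]=0$ on $V$, we have $\sigma_j(p(\tau))=c\tau^{-d}+O(\tau^{-d-1})$, with $c\neq0$ and $d\geqslant3$. For $m=1$, \eqref{eq:sigma} yields
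\[
  1+\frac{\rho_j}\tau+O(\tau^{-2})=\frac{\sigma_j(p(\tau+1))}{\sigma_j(p(\tau))}=1-\frac d\tau+O(\tau^{-2})\;,
\]
so $\rho_j=-d\leqslant-3$. Increase $R$ so that $\sigma_j(p(\tau))\neq0$ for $|\tau|>R$. For the family \eqref{eq:edge}, equation \eqref{eq:sigma} and analytic continuation give
\[
  \psi_m(\tau,\delta)=\frac{\sigma_j(x(\tau+m,\delta))}{\sigma_j(x(\tau,\delta))}
\]
near $\Omega_m\times\{0\}$. So this family is confined for $j$, and Lemma \ref{lma:edge} gives $|\rho_j|\leqslant2$, a contradiction. Hence $\X[x_j]=0$ on $\ell$.

The function $\X[H]$ is invariant under $\Phi$. Its value at $p(\tau)$ is thus $1$-periodic in $\tau$ and tends to $0$ at infinity, so it is zero. Since $\ell$ is defined by $H=0$ and $x_j=0$ for $j\neq k,l$, the vector field $\X$ is tangent to $\ell$. It restricts to $(\frac12+O(\tau^{-1}))\partial_\tau$, and we increase $R$ so that it has no zeros for $|\tau|>R$.

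\underline{Step 3:} $\Phi^m$ is a local biholomorphism at $p(\tau_0)$, for all $\tau_0\in\Omega_m$.

Let $\varphi_s$ be the local flow of $\X$. By Step 2, we can choose a small $s>0$ such that $\varphi_t(p(\tau_0))\in p(\Omega_m\setminus E_m)$ for $0<t\leqslant2s$. For such a small $s$, the composition
\[
  F:=\varphi_{-s}\circ\Phi^m\circ\varphi_s
\]
is defined and biholomorphic on a ball around $p(\tau_0)$. For small $t>0$, the point $\varphi_t(p(\tau_0))$ lies in this ball, and \eqref{eq:commute} holds near its trajectory during the time $s$. So $F=\Phi^m$ near that point, and $F$ extends the rational map $\Phi^m$ to the whole ball.

It follows that $x_j\circ\Phi^m$ is holomorphic at $p(\tau_0)$, with non-zero differential. It vanishes on the hyperplane $x_j=0$, so it is the product of $x_j$ and a unit.
\end{proof}

\section{The classification}\label{sec:class}
In this section we prove (ii)$\Rightarrow$(iii) for a connected graph $\Gamma$ with at least one arc. We first derive conditions on its induced subgraphs with three and four vertices, and then show that they determine $\Gamma$.

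\subsection{Three vertices}
\begin{prop}\label{prp:values}
All arcs of $\Gamma$ have the same value, up to sign.
\end{prop}
\begin{proof}
Let $j,k,l$ be distinct, with $a_{k,l}\neq0$. By Proposition \ref{prp:confined} and Lemma \ref{lma:edge}, either $a_{j,k}=a_{j,l}$, or both belong to $\{0,\pm a_{k,l}\}$. Suppose that $a_{j,k}\notin\{0,\pm a_{k,l}\}$. Then $a_{j,l}=a_{j,k}$. The same alternative, for the arc between $j$ and $k$ and the vertex $l$, gives $a_{l,k}=a_{l,j}=-a_{j,k}$, a contradiction. So adjacent arcs have the same value up to sign, and we conclude by connectedness.
\end{proof}

From now on, all entries of $A$ belong to $\{0,1,-1\}$.

\subsection{Four vertices}
\begin{prop}\label{prp:four}
Let $i,j,k,l$ be distinct vertices, with $k\to l$ and $a_{j,k}\neq a_{j,l}$.
\begin{enumerate}
  \item[(a)] If $(a_{i,k},a_{i,l})=(0,1)$, then $a_{j,i}=a_{j,k}$.
  \item[(b)] If $(a_{i,k},a_{i,l})=(0,0)$, then $a_{j,i}=0$.
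  \item[(c)] If $(a_{i,k},a_{i,l})=(0,-1)$, then $a_{j,k}\neq-a_{j,l}$.
  \item[(d)] If $(a_{i,k},a_{i,l})=(-1,-1)$, then $(a_{j,k},a_{j,l},a_{j,i})\neq(1,-1,1)$.
\end{enumerate}
The same holds for the graph with all arcs reversed.
\end{prop}

\begin{table}[h]
\def\arraystretch{2.3}
\centering
\begin{tabular}{c|ccc|c}
 &$x_k$&$x_l$&$x_i$&$H$\\ \hline
(a)&$\dfrac{1-\delta}{2\tau}$&$-\dfrac1{2\tau}$&$\dfrac\delta{2\tau}$&$0$\\
(b)&$\dfrac1{2\tau}$&$-\dfrac1{2\tau}$&$\delta$&$\delta$\\
(c)&$\dfrac{(1+\delta\tau)^2-\delta^2/4}W$&$-\dfrac1W$&$\dfrac{\delta^2(\tau^2-1/4)}W$&$\delta$\\
(d)&$\dfrac1{2\tau}$&$-\dfrac1{2\tau(1+\delta\tau)}$&$-\dfrac\delta{2(1+\delta\tau)}$&$0$
\end{tabular}
\medskip
\caption{Four test families, with $W:=2\tau+2\delta(\tau^2-1/4)$. All other coordinates are zero.}\label{tab:families}
\end{table}

\begin{proof}
We use the families of Table \ref{tab:families}. As $H$ does not depend on $\tau$, it suffices to check \eqref{eq:kahan} for $k$ and $i$. This is immediate in cases (a) and (b), and in case (d), where $\la_k=-x_k$ and $\la_i=x_i$. In case (c) we have $\la_k=-\la_i=-1/W$ and $W\pm1=(2\tau\pm1)(1+\delta\tau\mp\delta/2)$, so that
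\[
  \frac{x_k}{1\mp\la_k}=\frac{1+\delta\tau\pm\delta/2}{2\tau\pm1}\;,\qquad
  \frac{x_i}{1\mp\la_i}=\frac{\delta^2(2\tau\pm1)}{4(1+\delta\tau\pm\delta/2)}\;.
\]
Replacing $\tau$ by $\tau+1$ turns the lower signs into the upper ones, which is \eqref{eq:t}.

The formulas below show that $1/\Lambda$ is holomorphic near $\bbC\times\{0\}$. By Proposition \ref{prp:confined} and Lemma \ref{lma:test}, $\tau_+-\tau_-$ must therefore be independent of $\delta$. We write $\rho:=\rho_j$ and $c:=a_{j,i}$.

(a) Here $\Lambda=(\rho+\delta(c-a_{j,k}))/(2\tau)$, so $\tau_+-\tau_-=\rho+\delta(c-a_{j,k})$. Hence $c=a_{j,k}$.

(b) Here $\Lambda=\rho/(2\tau)+c\delta$, so $\tau_+-\tau_-=\rho/(1-c^2\delta^2)$. Hence $c=0$.

(c) Suppose that $a_{j,k}=-a_{j,l}$. Changing the sign of $\Lambda$ only exchanges $\tau_+$ and $\tau_-$, so we may take $(a_{j,k},a_{j,l})=(1,-1)$. The equation $\Lambda=\pm1$ reads
\[
  2\tau+2\delta\left(\tau^2-\tfrac14\right)=\pm\left(2+2\delta\tau+(1+c)\delta^2\left(\tau^2-\tfrac14\right)\right)\;,
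\]
which gives
\[
  \tau_\pm=\pm1+\frac\delta4\pm\frac{1+3c}8\,\delta^2+O(\delta^3)\;.
\]
So $1+3c=0$, which is impossible for $c\in\{0,1,-1\}$.

(d) If $(a_{j,k},a_{j,l},a_{j,i})=(1,-1,1)$, then $1/\Lambda=\tau(1+\delta\tau)$. So $\tau_\pm=\pm1-\delta\pm2\delta^2+O(\delta^3)$, and $\tau_+-\tau_-$ is not constant.
\end{proof}

\subsection{The general case}
We first claim that two non-adjacent vertices $k,i$, with $a_{k,l}=a_{i,l}\neq0$ for some $l$, are clones. We may assume that $a_{k,l}=1$. If $a_{j,k}\neq a_{j,i}$ for some $j$, then $j\notin\{i,k,l\}$, and one of these two entries differs from $a_{j,l}$. Exchanging $k$ and $i$ if needed, this contradicts (a).

Let $\Gamma'$ be the subgraph induced by one vertex from each class of clones. It is connected, $\Gamma$ is a cloning of it, and it inherits the conclusions of Proposition \ref{prp:four}. By the claim, every induced path with three vertices in $\Gamma'$ is directed.

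Suppose that $\Gamma'$ is a tournament. By (d), it contains no circuit $j\to k\to l\to j$ with a common out-neighbor $i$. Reversing all arcs excludes a common in-neighbor as well. So $\Gamma'$ is locally transitive.

Suppose now that $\Gamma'$ is not a tournament. It then contains an induced path $k\to l\to i$. We show that, for every such path, $l$ has no third neighbor $j$. Reversing all arcs exchanges the roles of $k$ and $i$, so we may assume that $j\to l$. Then $j$ is adjacent to $k$, since the path $k\to l\leftarrow j$ is not directed, and $j\to k$ by (c). There are two cases.
\begin{enumerate}
  \item[$\bullet$] If $j$ is not adjacent to $i$, then $j\to l\to i$ is an induced path and $(a_{k,j},a_{k,l})=(-1,1)$. This contradicts (c).
  \item[$\bullet$] If $j$ is adjacent to $i$, then the induced path $i,j,k$ is directed, so $i\to j$ and $(a_{j,i},a_{j,l})=(-1,1)$. This contradicts (c) for the reversed graph.
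\end{enumerate}
Thus the middle vertex of every induced path with three vertices has degree two. Each of its two neighbors either has degree one or is again the middle vertex of such a path. By connectedness, $\Gamma'$ is a directed path with at least three vertices or a directed circuit with at least four vertices. Finally, (b) excludes an induced path $k\to l\to j\to i$. So $\Gamma'$ is $P_3$ or $C_4$, and Theorem \ref{thm:main} is proved.\qed

\smallskip
A graph in (iii) which is not a cloning of some $\gamma\Gamma_n$ contains, up to scaling, an induced $P_3$ or $C_3$. Hence the direct implication of \cite[Theorem~1.1]{EKV21} follows from Theorem \ref{thm:main} and the fact that these two graphs lack the Kahan-Poisson property, which passes to induced subgraphs.

We record a second consequence. The modified equation of backward error analysis is the formal vector field $f+O(\e)$ whose flow at time $2\e$ is $\Phi_\e$. If it converges, it satisfies (ii).

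\begin{cor}
For a connected graph which does not satisfy {\rm(iii)}, the modified equation of the Kahan map converges on no neighborhood of $(x,\e)=(0,0)$. This applies to the open Volterra chains with at least four vertices and to the periodic ones with at least five vertices.\qed
\end{cor}

\section{Liouville integrability}\label{sec:integ}
We now complete the proof of Theorem \ref{thm:integ}, for the modifications constructed in Section \ref{sec:property}. Cloning adds one invariant Casimir for each new variable and does not change the rank, so it suffices to consider $\Gamma'$. For $C_4$ the rank is two and $I_1,I_2,H$ are the required invariants; for $P_3$ we take $I_1$ and $H$. The case of $\Gamma_n$ is treated in \cite{KKQTV}. It remains to consider $B_N[n_1,\dots,n_N]$, with $N=2g+1\geqslant3$.

\subsection{The Bogoyavlenskij-Itoh systems}
Let $F_0:=u_1u_2\cdots u_N$. For $s=1,\dots,g$, let $F_s$ be the sum of all products of $s$ distinct variables $u_i$, no two of which have cyclically consecutive indices. These are the classical integrals of the periodic Volterra lattice. They are independent and in involution for \eqref{eq:volterra}; indeed, $y_1\cdots y_N=F_0^{-1/2}$ and the $y_1\cdots y_NF_s$, $s\geqslant1$, are the polynomial integrals of \cite{Bog,Itoh,VS}.

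By \eqref{eq:miura}, $F_0$ is invariant, and $\tilde u$ is obtained from $u$ by changing the sign of $\e$, at fixed $t$. Expanding the trace shows that
\[
  1+\sum_{s=1}^g\zeta^sF_s=\operatorname{tr}\big(T_1(\e)\cdots T_N(\e)\big)\;,\qquad
  T_i(\e):=\begin{pmatrix}1&\zeta(t_i-\e)\\t_i+\e&0\end{pmatrix}\;.
\]
The matrix $C:=\left(\begin{smallmatrix}1&-2\e\zeta\\-2\e&1\end{smallmatrix}\right)$ satisfies $CT_i(\e)=T_i(-\e)C$ for all $i$. So the trace is even in $\e$, and all $F_s$ are invariants. They are rational in $x$. Since \eqref{eq:volterra} has rank $2g$, these $g+1$ functions prove the theorem for $B_N$.

\subsection{Locally transitive tournaments}
Let $n:=\sum_in_i>N$. Summing \eqref{eq:kahan} over each block shows that the sums $X_i$ evolve by the Kahan map of $B_N$. The sums $Y_i=\theta_i(X)X_i$ of the variables $y_v$ have the brackets \eqref{eq:bracket} of $B_N$. From now on, $\la_i$, $t_i$, $u_i$ and $F_s$ are evaluated at $X$. Then $F_0,\dots,F_g$ are again independent invariants in involution.

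Consider the $i$-th block, with variables $y_1,\dots,y_m$, numbered as in $\Gamma_m$, and put
\[
  r_s:=\frac{y_1+\dots+y_s}{y_{s+1}+\dots+y_m}\;,\qquad s=1,\dots,m-1\;.
\]
If $a,b,c$ are the sums of three consecutive groups of these variables, then $\pb{a,b}_\e=ab$, $\pb{a,c}_\e=ac$ and $\pb{b,c}_\e=bc$. It follows that
\[
  \pb{r_s,Y_i}_\e=r_sY_i\;,\qquad\pb{r_s,r_{s'}}_\e=r_s(r_{s'}-r_s)\quad(s<s')\;.
\]
The second formula says that the differences $r_s-r_{s-1}$, with $r_0:=0$, have the brackets of $\Gamma_{m-1}$. We can therefore repeat the construction with these differences. The successive sums of all variables,
\[
  Z_{i,0}=Y_i\;,\quad Z_{i,1}=r_{m-1}\;,\quad Z_{i,2}\;,\ \dots\;,\ Z_{i,m-1}\;,
\]
are birational coordinates on the block. For $s\geqslant1$, $Z_{i,s}$ is homogeneous of degree zero in $y_1,\dots,y_m$. It is thus a rational function of $x$, and it commutes with the variables $y_w$ of all other blocks. For $s\geqslant2$ it is also homogeneous of degree zero in $r_1,\dots,r_{m-1}$. By induction, $\pb{\log Z_{i,s+1},\log Z_{i,s}}_\e=1$, and non-consecutive $Z_{i,s}$ commute.

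Write $r_s=U/U'$, where $U$ and $U'$ are the corresponding sums of variables $x_v$. Summing \eqref{eq:kahan} over the vertices which occur in $U$ gives
\[
  \frac{1-\e\la_i-\e U'}U=\frac{1+\e\tilde\la_i+\e\tilde U'}{\tilde U}\;.
\]
Since $1-\e\la_i=t_i(U+U')$ and $1+\e\tilde\la_i=t_i(\tilde U+\tilde U')$, this means that
\[
  \tilde r_s=\kappa_ir_s\;,\qquad\kappa_i:=\frac{t_i+\e}{t_i-\e}\;.
\]
So $\tilde Z_{i,1}=\kappa_iZ_{i,1}$, and $Z_{i,s}$ is an invariant for $s\geqslant2$. By \eqref{eq:miura}, $\tilde u_i/u_i=\kappa_{i-1}/\kappa_i$. Hence, for any two blocks $i<i'$ with more than one vertex,
\[
  Q_{i,i'}:=\frac{Z_{i',1}}{Z_{i,1}}\,u_{i+1}\cdots u_{i'}
\]
is an invariant. It commutes with all $Y_j$, because $\pb{\log Z_{i,1},\log Y_j}_\e=\delta_{i,j}$ and, by \eqref{eq:adjacent}, $\pb{\log u_i,\log Y_j}_\e=\delta_{j,i-1}-\delta_{j,i}$.

It remains to count. The bracket defines a skew-symmetric form on the $\mathbb Q$-vector space with basis the $n$ functions $\log Z_{i,s}$, and the rank of this form is $\Rk\pi_\e$. Let $\mathcal W_0$ be the span of the $\log Y_i$. Let $\mathcal W_1$ be the span of the $\log Q_{i,i'}$ and the $\log Z_{i,s}$ with $s\geqslant2$. These subspaces are orthogonal, they intersect trivially, and $\dim\mathcal W_1=n-N-1$. The form has rank $2g$ on $\mathcal W_0$; let $2h$ be its rank on $\mathcal W_1$.

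The vector $z:=\sum_i\log Y_i$ is orthogonal to $\mathcal W_0\oplus\mathcal W_1$, but not to $\log Z_{i,1}$. So $\mathcal W_0\oplus\mathcal W_1$ is the hyperplane $z^\perp$, and
\[
  \Rk\pi_\e=2g+2h+2\;.
\]
A maximal isotropic subspace of $\mathcal W_1$ has dimension $n-N-1-h$. It has a basis consisting of logarithms of Laurent monomials in the invariants $Q_{i,i'}$ and $Z_{i,s}$, $s\geqslant2$. These monomials commute with each other and with the $Y_i$, and they are independent together with the $Y_i$. Adding $F_0,\dots,F_g$, we obtain
\[
  (n-N-1-h)+(g+1)=n-g-h-1=n-\tfrac12\Rk\pi_\e
\]
independent rational invariants in involution. This proves Theorem \ref{thm:integ}.\qed

\end{document}
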